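\documentclass[runningheads,envcountsect,envcountsame]{llncs}
\usepackage{amsmath,amssymb,booktabs,fullpage}
\newcommand{\OPT}{\mathrm{Opt}}
\newcommand{\LW}{\mathrm{LW}}
\newcommand{\eps}{\varepsilon}

\title{Optimal Efficiency of Auctions in Auto-bidding\\ with Hard Budget Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study the price of anarchy (PoA) of auctions for $n$ auto-bidders who have a return on spend (ROS) constraint and a budget that may never be exceeded. Liaw, Mehta and Zhu showed that the first-price auction (FPA) has PoA $n$ in general, and $2$ when no value exceeds its bidder's budget. Our first result covers the whole range: if values are at most $\rho$ times budgets, the PoA of FPA is exactly $\min\{n,1+\max\{1,\rho\}\}$. This holds even for submodular valuations, and no deterministic auction does better. We then turn to randomized auctions, whose known guarantees enforce budgets only in expectation. With ex post budgets, we show that the optimal PoA is $\sqrt n/2+O(1)$. It is attained by the proportional first-price auction, which always has a pure equilibrium. Finally, we determine the optimal PoA asymptotically for all $n$ and $\rho$: it is $(1+o(1))\,\tau n/(n+\tau^2)$ as $\tau=\min\{\rho,\sqrt n\}$ grows.
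\end{abstract}

\section{Introduction}

An advertiser who uses auto-bidding hands its campaign to an agent. The agent buys as much value as it can, provided that the spend exceeds neither the value obtained (the ROS constraint) nor a budget. The efficiency of an auction for such agents is measured by its price of anarchy (PoA), the largest possible ratio of the optimal liquid welfare to the liquid welfare of an equilibrium.

Liaw, Mehta and Zhu~\cite{LMZ} proved that the first-price auction (FPA) has PoA $n$ with $n$ bidders, and that this is optimal among deterministic auctions. They gave two ways around this bound. The first is to assume that a single query is never worth more to a bidder than its whole budget, which lowers the PoA of FPA to $2$. The second is to randomize, which gives $1.8$ for two bidders and $2$ in general. The second way also weakens the budget constraint: it holds only in expectation, so a bidder can be billed far more than its budget. They left open the case of ex post budgets, as well as the existence of equilibria. We address three questions.
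\begin{itemize}
\item How efficient is FPA when values exceed budgets by a bounded factor?
\item Can randomization beat the factor $n$ if no bidder is ever billed more than its budget? By how much?
\item Is there an optimal auction that always has an equilibrium?
\end{itemize}

\subsection{Our contributions}

Call an instance \emph{$\rho$-bounded} if each value is at most $\rho$ times the budget of its bidder. The case $\rho=\infty$ is unrestricted. Throughout, $n\ge2$ and
\[
\sigma=\max\{1,\rho\},\qquad \tau=\min\{\sigma,\sqrt n\}.
\]
As in~\cite{LMZ}, only the winner of a query pays, and the benchmark is the best randomized allocation. Our lower bounds apply to every \emph{admissible} auction, meaning one that has an equilibrium whenever there is a single query. They need neither anonymity nor monotonicity. Table~\ref{tab} summarizes the results.

We begin with deterministic auctions, where ex ante and ex post budgets coincide. Theorems~\ref{thm:detlb} and~\ref{thm:fpa} show that the PoA of FPA on $\rho$-bounded instances is exactly
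\[
\min\{n,\,1+\sigma\},
\]
and that this is optimal among deterministic auctions for every $n$ and $\rho$. The two bounds of~\cite{LMZ} are the cases $\rho=\infty$ and $\rho\le1$. Our upper bound also extends from additive to monotone submodular valuations.

Next, we allow randomization but keep budgets ex post. Theorem~\ref{thm:randlb} shows that every admissible auction has PoA at least $\tau n/(n+\tau^2)$, which is $\sqrt n/2$ on unrestricted instances. Theorem~\ref{thm:prop} shows that the proportional FPA, which picks the winner with probability proportional to the bids, has PoA at most
\[
\frac{3+\sqrt{n+1}}{2}.
\]
So the factor $n$ drops to $\sqrt n/2+O(1)$, and this auction is optimal up to an additive constant below $1.7$. It has a pure equilibrium on every instance (Theorem~\ref{thm:exist}). For two bidders its PoA is below $1.71$ (Theorem~\ref{thm:simple}).

Finally, we match the lower bound asymptotically in the intermediate range (Corollary~\ref{cor:all}). For $\rho=c\sqrt n$ with $0<c<1$, the right auction is the quasi-proportional FPA with exponent $1/c^2$. For fixed $\rho$ and $n\to\infty$, no randomized auction without a reserve beats FPA.

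\begin{table}[ht]
\centering
\caption{Price of anarchy with ex post budgets. The starred bound is for reserve-free auctions.}\label{tab}
\setlength{\tabcolsep}{8pt}
\begin{tabular}{llll}
\toprule
Auctions & Range & LB & UB\\
\midrule
Deterministic & all $n,\rho$ & $\min\{n,1+\sigma\}$ & $\min\{n,1+\sigma\}$ (Thm~\ref{thm:fpa})\\[.3em]
Randomized & $\rho$ fixed, $n\to\infty$ & $1+\sigma-o(1)$ $^{*}$ & $1+\sigma$ (Thm~\ref{thm:fpa})\\[.3em]
Randomized & $\rho=c\sqrt n$, $0<c<1$ & $\frac{c}{1+c^2}\sqrt n$ & $\big(\frac{c}{1+c^2}+o(1)\big)\sqrt n$ (Thm~\ref{thm:quasi})\\[.3em]
Randomized & $\rho\ge\sqrt n$ & $\sqrt n/2$ & $(3+\sqrt{n+1})/2$ (Thm~\ref{thm:prop})\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related works}

Aggarwal et al.~\cite{ABM} introduced the auto-bidding model and proved a PoA of $2$ for truthful auctions. Without budgets, FPA also has PoA $2$~\cite{LMP,DMMZZ}, and randomization helps for two bidders~\cite{Mehta,LMP}. The closest work to ours is~\cite{LMZ}. We use its model, its quasi-proportional auction, and its method of charging lost welfare to revenue. Winner-pay quasi-proportional auctions were studied earlier by Mirrokni et al.~\cite{MMN}.

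Colini-Baldeschi et al.~\cite{CKKLST} give tight bounds for coarse correlated equilibria of FPA with budgets and XOS valuations, including the bound $2$ for value maximizers. Their reduction caps each valuation at the budget. This removes the gain from sharing a query among bidders with small budgets, which is the effect that $\rho$ measures here. Kroll et al.~\cite{KST} recover such bounds through a linear programming framework. Azar et al.~\cite{AFGR} study the liquid PoA for utility maximizers. Caragiannis and Voudouris~\cite{CV16,CV18} study the proportional mechanism with budgets, in which every bidder pays its bid whatever it receives. We know of no earlier sublinear bound for winner-pay auctions with ex post budgets in the model of~\cite{LMZ}.

Several of our techniques have precedents. Our lower bounds fix an equilibrium and then change the bidders' types without disturbing it, as in~\cite{CV18}. Letting a bidder pay for overbids with the surplus from a cheap query is the standard device behind the lower bound of $2$~\cite{ABM,LMP}. Theorem~\ref{thm:simple} is a smoothness argument in the style of~\cite{ST}. The existence proof perturbs the game by a small outside bid, as Feldman et al.~\cite{FLZ} do for proportional-share markets.

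\section{Preliminaries}

There is a set $A$ of $n$ bidders and a finite set $Q$ of queries. Bidder $i$ has a budget $0<B_i<\infty$ and values $v_{i,j}\ge0$. The instance is $\rho$-bounded if $v_{i,j}\le\rho B_i$ for all $i,j$. An auction maps the bids $(b_{i,j})_{i\in A}$ on query $j$ to winning probabilities $\pi_{i,j}$, which we call \emph{shares}, and to prices $c_{i,j}\ge0$. The shares sum to at most $1$, and bidder $i$ pays $c_{i,j}$ only if it wins. The same auction runs independently on every query. It is deterministic if all shares are $0$ or $1$.

The value and the spend of bidder $i$ are $V_i=\sum_j\pi_{i,j}v_{i,j}$ and $S_i=\sum_j\pi_{i,j}c_{i,j}$. The liquid welfare~\cite{DPL} is $\LW=\sum_i\LW(i)$, where $\LW(i)=\min\{B_i,V_i\}$. Let $\OPT$ be its maximum over all randomized allocations, and let $\pi^*$ attain it. After scaling down shares, we may assume that
\[
\OPT(i):=\sum_j\pi^*_{i,j}v_{i,j}\le B_i\quad\text{for all }i,\qquad\text{so that}\qquad\OPT=\sum_i\OPT(i).
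\]

\subsection{Ex post budgets}

The bids of bidder $i$ are \emph{feasible} if
\[
S_i\le V_i\quad\text{(ROS)}\qquad\text{and}\qquad\sum_{j:\,\pi_{i,j}>0}c_{i,j}\le B_i\quad\text{(Budget)}.
\]
The second condition says that the bill is at most $B_i$ with probability one. It is our only change to the model of~\cite{LMZ}, which requires $S_i\le B_i$ instead. For deterministic auctions the two conditions agree. Under either one, $S_i\le\LW(i)$, so the total spend is at most $\LW$.

It matters that only winners pay. If losers could be charged, an auction could bill everyone their expected payment, and the two kinds of budget would be the same.

\subsection{Equilibrium}

A bidder is at a \emph{best response} if its bids are feasible and no feasible bids give it more value. In an \emph{equilibrium}, every bidder is at a best response. The PoA on a class of instances is the supremum of $\OPT/\LW$ over the instances and their equilibria.

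An auction is \emph{admissible} if every instance with one query has an equilibrium. Lower bounds need some condition of this kind. For example, giving the query to the highest bidder for free has no equilibrium once two bidders want it, so its PoA is vacuously $1$. The first-price auctions in this paper are all admissible. With one query, the bids $\min\{v_{i,1},B_i\}$ form an equilibrium, since a lower bid does not raise the share and a higher bid that can win is infeasible.

All our lower bounds start from the following lemma. In proving them we may assume $\rho<\infty$, because replacing $\rho$ by $\min\{\rho,n\}$ does not change the claimed bounds. Put $\beta=\sigma/\rho\ge1$.

\begin{lemma}\label{lem:base}
Every admissible auction has a bid profile $\hat b$ for one query, with shares $\hat\pi_i$, such that:
\begin{enumerate}
\item[(i)] Every bidder with $\hat\pi_i>0$ has price at most $1$.
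\item[(ii)] Suppose that the bids on query $1$ are $\hat b$. Suppose that bidder $i$ has budget $\beta$, has $v_{i,1}\in[1,\sigma]$, and has value $0$ and share $0$ on all other queries. Then $i$ is at a best response.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\hat b$ be an equilibrium of the one-query instance with all values $1$ and all budgets $\beta$. The ROS constraint gives (i). Any bid that raises a bidder's share has price above $1$, since otherwise it would be a feasible improvement in this instance.

In (ii), we have $\min\{v_{i,1},\beta\}=1$, because $\sigma=1$ or $\beta=1$. So the bids of $i$ are feasible. To gain value it must raise its share of query $1$ at a price above $1$, which violates one of its constraints.\qed
\end{proof}

The bidder in (ii) respects $\rho$-boundedness, since $v_{i,1}\le\sigma=\rho\beta$.

\section{First Price Auction}

In FPA, a highest bidder wins and pays its bid. Ties are broken by any deterministic rule. We first prove a lower bound for all deterministic auctions, and then show that FPA meets it.

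\begin{theorem}\label{thm:detlb}
Every admissible deterministic auction has PoA at least $\min\{n,1+\sigma\}$ on $\rho$-bounded instances.
\end{theorem}
\begin{proof}
Assume that the PoA is finite. Then some bidder $w$ wins at $\hat b$. Next, take a one-query instance in which $w$ has value $\eps$, the others have value $0$, and the budgets are large. In an equilibrium $b'$ of this instance, $w$ must win, and it pays at most $\eps$.

Now use two queries, with bids $\hat b$ on the first and $b'$ on the second. Bidder $w$ has values $(\eps,1)$ and a large budget. Every other bidder has values $(\sigma,0)$ and budget $\beta$. Bidder $w$ wins both queries and pays at most $1+\eps$, so it is at a best response. By Lemma~\ref{lem:base}, so are the others. Thus we have an equilibrium with $\LW=1+\eps$.

Giving the second query to $w$ and splitting the first equally among the others yields
\[
\OPT\ge1+\min\{(n-1)\beta,\sigma\}\ge\min\{n,1+\sigma\}.
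\]
Let $\eps\to0$.\qed
\end{proof}

For the upper bound, bidder $i$ may have any monotone submodular valuation $v_i\colon2^Q\to\mathbb R_+$ with $v_i(\emptyset)=0$. In this case $\rho$-bounded means $v_i(\{j\})\le\rho B_i$. The optimum is a distribution over disjoint bundles $(T_i)_{i\in A}$, and $\OPT(i)=\min\{B_i,\mathbb E\,v_i(T_i)\}$.

\begin{theorem}\label{thm:fpa}
On $\rho$-bounded instances with monotone submodular valuations, the PoA of FPA is at most $\min\{n,1+\sigma\}$.
\end{theorem}
\begin{proof}
Fix an equilibrium. Let $p_j$ be the highest bid on $j$, and write $p(T)=\sum_{j\in T}p_j$. Then $p(Q)\le\LW$. A bidder can bid slightly above $p_j$ on each $j\in T$ and zero elsewhere, so
\begin{equation}\label{eq:P}
p(T)<\min\{B_i,v_i(T)\}\quad\Longrightarrow\quad v_i(T)\le V_i.
\end{equation}
Taking $T=Q$ gives $\OPT(i)\le\min\{B_i,v_i(Q)\}\le\max\{p(Q),\LW(i)\}\le\LW$. Hence the PoA is at most $n$.

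For the bound $1+\sigma$, it is enough to show that
\begin{equation}\label{eq:fpa}
\OPT(i)\le\LW(i)+\sigma\,\mathbb E\,p(T_i)\qquad\text{for every }i,
\end{equation}
because $\sum_ip(T_i)\le p(Q)\le\LW$. This is immediate if $V_i\ge B_i$. Otherwise, drop the index $i$ and rescale so that $B=1$ and $V<1$.

Call a set $T$ \emph{affordable} if $p(T)<1$. For $d\ge1$, let $U(d)=\max_T\,(v(T)-d\,p(T))\ge0$, and say that the maximizers are \emph{demanded} at $d$.

\begin{lemma}\label{lem:aff}
Every set demanded at $d=\sigma+1$ is affordable.
\end{lemma}
\begin{proof}
Let $T$ be demanded. Every $T'\subseteq T$ satisfies $v(T')\ge v(T)-v(T\setminus T')\ge d\,p(T')$. In particular, $p_j\le\rho/d<1$ for $j\in T$. Suppose that $p(T)\ge1$. Then some $T'\subseteq T$ has $1/2\le p(T')<1$: take one query of price at least $1/2$, or, if there is none, add queries until the total reaches $1/2$. Now $v(T')\ge d/2\ge1>V$, contradicting~\eqref{eq:P}.\qed
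\end{proof}

There are finitely many sets, so there is a smallest $d\in[\sigma,\sigma+1]$ at which an affordable set $C$ is demanded. Put $\Delta=V-U(d)$. By~\eqref{eq:P}, either $v(C)\le p(C)$ or $v(C)\le V$, and so $\Delta\ge0$.

\begin{lemma}\label{lem:delta}
We have $\Delta\ge\min\{d-\sigma,\,1-V\}$.
\end{lemma}
\begin{proof}
We may assume $d>\sigma$. By minimality of $d$ and continuity, some set $T_0$ with $p(T_0)\ge1$ is also demanded at $d$.

Start from $D=C$, and repeatedly add a query $j$ with $v(D\cup\{j\})-v(D)>\sigma p_j$ and $p(D\cup\{j\})<1$, until there is none. Each step strictly increases $v(D)-\sigma p(D)$, so the final set satisfies
\[
v(D)-\sigma p(D)\ge U(d).
\]
Since $v(C)\ge d\,p(C)$ and $d>\sigma$, either $v(D)=0$ or $v(D)>\sigma p(D)$. In both cases $v(D)\le V$, using~\eqref{eq:P} in the second.

\paragraph{Case 1: every $j\notin D$ has marginal value at most $\sigma p_j$.}
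By monotonicity and submodularity, $v(T_0)\le V+\sigma p(T_0)$. Hence $U(d)\le V-(d-\sigma)p(T_0)$, and $\Delta\ge d-\sigma$.

\paragraph{Case 2: some $j\notin D$ has marginal value above $\sigma p_j$.}
Then $p(D)+p_j\ge1$. Also $\sigma p_j<v(\{j\})\le\rho$, so $p_j<\min\{1,v(\{j\})\}$, and~\eqref{eq:P} gives $v(\{j\})\le V$. Moreover, $\sigma p(D)\le v(D)-U(d)\le\Delta$. Therefore $1\le\sigma p(D)+\sigma p_j\le\Delta+V$.\qed
\end{proof}

To finish, let $\theta=\sigma/d\in(0,1]$. Since $1/\theta-1\le d-\sigma\le1$, Lemma~\ref{lem:delta} gives $\Delta\ge(1/\theta-1)(1-V)$. Equivalently, $1-\theta+\theta U(d)\le V$. Thus
\[
\min\{1,\mathbb E\,v(T_i)\}\le1-\theta+\theta\,\mathbb E\,v(T_i)\le1-\theta+\theta U(d)+\sigma\,\mathbb E\,p(T_i)\le V+\sigma\,\mathbb E\,p(T_i),
\]
which is~\eqref{eq:fpa}.\qed
\end{proof}

\section{Randomized Auctions}

From now on, valuations are additive. With ex post budgets, a bidder that cannot afford a higher price is stuck with its share, however much it values the query. This limits every auction.

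Call an auction \emph{reserve-free} if, for every bidder $i$ and every $\eps>0$, some bid profile gives $i$ share $1$ at price at most $\eps$. All the first-price auctions in this paper are reserve-free.

\begin{theorem}\label{thm:randlb}
On $\rho$-bounded instances, every admissible auction has PoA at least $\tau n/(n+\tau^2)$. If it is also reserve-free, its PoA is at least
\[
\Big(\tau+1-\frac{\lceil\tau\rceil}{n}\Big)\frac{n}{n+\tau^2}.
\]
\end{theorem}
\begin{proof}
Let $H$ consist of the $\lceil\tau\rceil$ bidders with the smallest shares $\hat\pi_i$. Put $y=\sum_{i\in H}\hat\pi_i$ and $y'=\sum_{i\notin H}\hat\pi_i$. Then $y\le\lceil\tau\rceil/n$ and $y'\le1-y$, so
\begin{equation}\label{eq:y}
\tau y+y'\le1+(\tau-1)y\le1+\tau^2/n.
\end{equation}

Use one query and budgets $\beta$. The bidders in $H$ have value $\tau$, and the others have value $1$. By Lemma~\ref{lem:base}, $\hat b$ is an equilibrium, and $\LW\le\tau y+y'$. Splitting the query equally within $H$ gives each of its members value at most $1\le\beta$. So $\OPT\ge\tau$, and the first bound follows from~\eqref{eq:y}.

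For the second bound, change the bidders outside $H$. Each such bidder $i$ has a large budget, value $0$ for the first query, and value $\hat\pi_i+\eps$ for a new query that nobody else values. The bids on the new query give it to $i$ with share $1$ at price at most $\eps$. Bidder $i$ spends at most $\hat\pi_i+\eps$ and gets everything it values, so it is at a best response. By Lemma~\ref{lem:base}, so are the bidders in $H$.

Now $\OPT\ge\tau+y'$ and $\LW\le\tau y+y'+n\eps$. Letting $\eps\to0$, the PoA is at least
\[
\frac{\tau+y'}{\tau y+y'}\ge\frac{\tau+1-y}{1+(\tau-1)y}\ge\frac{\tau+1-\lceil\tau\rceil/n}{1+\tau^2/n}.
\]
The first inequality holds because the left side is non-increasing in $y'$.\qed
\end{proof}

For fixed $\rho$, the second bound tends to $1+\sigma$ as $n\to\infty$, which is the PoA of FPA.

\section{Quasi-Proportional First Price Auction}

The quasi-proportional FPA with exponent $\alpha\ge1$ gives bidder $i$ the share $\pi_{i,j}=b_{i,j}^\alpha/\sum_kb_{k,j}^\alpha$, and the winner pays its bid. A query on which all bids are zero is given away by any rule fixed in advance. Every positive bid can win, so the budget constraint reads $\sum_jb_{i,j}\le B_i$.

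With ex ante budgets, the PoA tends to at most $2$ as $\alpha\to\infty$~\cite{LMZ}. This fails ex post. Take one query of value $n+1$ to every bidder, and budgets $2,1,\dots,1$. Bidding the budgets is an equilibrium whose liquid welfare tends to $2$, while $\OPT=n+1$. We will therefore use bounded exponents.

Bounding value and revenue separately by $\LW$ loses a factor of $2$. To avoid this, we split $\LW$ into two parts. Fix an equilibrium and define
\[
L_j=\Big(\frac1n\sum_ib_{i,j}^\alpha\Big)^{1/\alpha},\qquad
W_i=\sum_jL_j\Big(\frac{\alpha+1}{\alpha}\,\pi_{i,j}-\frac1{\alpha n}\Big),\qquad
E_i=\LW(i)-W_i.
\]
We view $L_j$ as the price level of query $j$, and $W_i$ as the contribution of bidder $i$ to these levels. Let $\Lambda_i=\sum_j\pi^*_{i,j}L_j$ be the cost of the optimal allocation of $i$ at these levels.

\begin{lemma}\label{lem:split}
For every $i$, we have $E_i\ge S_i-W_i\ge0$. Moreover, $\sum_i(E_i+\Lambda_i)\le\LW$.
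\end{lemma}
\begin{proof}
Queries with $L_j=0$ contribute to neither $S_i$ nor $W_i$. If $L_j>0$, put $y=b_{i,j}/L_j$, so that $\pi_{i,j}=y^\alpha/n$. Then $j$ contributes
\[
\frac{L_j}{\alpha n}\big(\alpha y^{\alpha+1}+1-(\alpha+1)y^\alpha\big)
\]
to $S_i-W_i$. This is nonnegative by the weighted AM--GM inequality, and $S_i\le\LW(i)$ gives the first claim. For the second, $\sum_iW_i=\sum_jL_j\ge\sum_i\Lambda_i$.\qed
\end{proof}

\subsection{The proportional auction}

Let $\alpha=1$, and write $p_j=\sum_ib_{i,j}=nL_j$. We start with a short argument that already beats $n$ for all $n\ge2$. It gives $1+1/\sqrt2<1.71$ for two bidders, and it applies unchanged to ex ante budgets.

\begin{theorem}\label{thm:simple}
The PoA of the proportional FPA is at most $(1+\sqrt{n-1}+\sqrt n)/2$.
\end{theorem}
\begin{proof}
Let $w_{i,j}=\pi^*_{i,j}v_{i,j}$ and $o_{i,j}=p_j-b_{i,j}$. The bids $(w_{i,j})_j$ are feasible for $i$, as $w_{i,j}\le v_{i,j}$ and $\sum_jw_{i,j}\le B_i$. Hence
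\[
\LW(i)\ge\sum_{j:\,w_{i,j}>0}\frac{w_{i,j}^2}{w_{i,j}+\pi^*_{i,j}o_{i,j}}.
\]
Indeed, the right side is at most the value of this deviation, and also at most $\sum_jw_{i,j}\le B_i$.

Put $m=n-1$ and $\kappa=(m+\sqrt{mn})/2$. The quadratic form $\kappa(b^2+o^2/m)-o(o+b)$ has discriminant zero, so it is nonnegative. The spend on a query with $p_j>0$ is at least $(b_{i,j}^2+o_{i,j}^2/m)/p_j$, and hence at least $o_{i,j}/\kappa$. It follows that $\sum_{i,j}\pi^*_{i,j}o_{i,j}\le\kappa\,\LW$. By Cauchy--Schwarz,
\[
\OPT^2\le\LW\cdot(\OPT+\kappa\,\LW).
\]
The claim follows, since $1+4\kappa=(\sqrt m+\sqrt n)^2$.\qed
\end{proof}

The next theorem has the optimal leading constant.

\begin{theorem}\label{thm:prop}
The PoA of the proportional FPA is at most $(3+\sqrt{n+1})/2$.
\end{theorem}
\begin{proof}
We fix a bidder and drop its index. The first lemma bounds the value that the bidder leaves behind. Its two terms correspond to the two constraints.

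\begin{lemma}\label{lem:marg}
Let $b$ be a best response to arbitrary bids of any number of opponents, and let $p_j$ be the total bid on $j$. For every $x\in[0,1]^Q$,
\[
\sum_jx_j(1-\pi_j)v_j\le\max\Big\{\sum_jx_jb_j,\ \frac VB\sum_jx_jp_j\Big\}.
\]
\end{lemma}
\begin{proof}
Write $U=\sum_jx_j(1-\pi_j)v_j$, $X=\sum_jx_jb_j$ and $P=\sum_jx_jp_j$. Suppose that $U>\max\{X,VP/B\}$. Then some value is positive. So $V>0$, because the bids $\eps v$ are feasible for small $\eps$.

First, every query with $p_j=0$ has $(1-\pi_j)v_j=0$. If not, bid $\eps^2$ on $j$ and multiply all other bids by $1-\eps$. The value rises by at least $(1-\pi_j)v_j-\eps V$, the spend rises by at most $\eps^2$, and the bids sum to at most $(1-\eps)B+\eps^2$. For small $\eps$ this is a feasible improvement.

Choose $t$ with $tU>V$, $tX<V$ and $tP<B$; any $t$ slightly above $V/U$ works. Consider the bids $b+\eps d$, where
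\[
d_j=\begin{cases}
t\,x_jp_j-b_j/(1-\pi_j)&\text{if }p_j>0\text{ and }\pi_j<1,\\
-2b_j&\text{if }p_j>0\text{ and }\pi_j=1,\\
0&\text{if }p_j=0.
\end{cases}
\]
These bids are nonnegative for small $\eps>0$. When $p_j>0$, we have $\partial\pi_j/\partial b_j=(1-\pi_j)/p_j$ and $\partial(\pi_jb_j)/\partial b_j=\pi_j(2-\pi_j)$. Using $2-\pi_j\le2$, and $(2-\pi_j)/(1-\pi_j)\ge2$ for $\pi_j<1$, the derivatives at $\eps=0$ satisfy
\[
V'\ge tU-V>0,\qquad S'\le2(tX-S),\qquad\Big(\sum_jb_j\Big)'\le tP-\sum_jb_j.
\]
So the value increases. If the ROS constraint is tight, then $S'\le2(tX-V)<0$. If the budget constraint is tight, the sum of the bids has derivative at most $tP-B<0$. A slack constraint stays slack for small $\eps$. Thus $b+\eps d$ is a feasible improvement, a contradiction.\qed
\end{proof}

\begin{lemma}\label{lem:loss}
Every bidder satisfies $\OPT(i)-\LW(i)\le\Lambda_i+\sqrt{n\Lambda_iE_i}$.
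\end{lemma}
\begin{proof}
Let $\ell$ denote the left side and let $x_j=\pi^*_{i,j}$. We may assume $\ell>0$. Then $\LW(i)=V<B$, and
\[
\ell\le B,\qquad\ell=\sum_j(x_j-\pi_j)v_j\le\sum_jx_j(1-\pi_j)v_j.
\]
Since $\sum_jx_jp_j=n\Lambda$, Lemma~\ref{lem:marg} leaves two cases.

\paragraph{Case 1: $\ell\le\sum_jx_jb_j$.}
For $\alpha=1$ we have $S-W=\sum_jp_j(\pi_j-1/n)^2$, which is at most $E$ by Lemma~\ref{lem:split}. By Cauchy--Schwarz and $x_j\le1$,
\[
\ell\le\sum_jx_jp_j\pi_j=\Lambda+\sum_jx_jp_j\Big(\pi_j-\frac1n\Big)\le\Lambda+\sqrt{n\Lambda E}.
\]

\paragraph{Case 2: $\ell\le n\Lambda V/B$.}
Put $\theta=B/(nV)$, so that $\theta\ell\le\Lambda$. If $\theta\ge1$ we are done, so assume $\theta<1$. Expanding $n(\theta\pi_j-1/n)^2\ge0$ gives
\[
2\pi_j-\frac1n\le n\theta^2\pi_j^2+2(1-\theta)\pi_j.
\]
Multiply by $L_j$ and sum over $j$. Since $S\le V$ and $\sum_jb_j\le B=n\theta V$, we obtain
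\[
W\le\theta^2S+\frac{2(1-\theta)}{n}\sum_jb_j\le\big(\theta^2+2\theta(1-\theta)\big)V.
\]
Hence $E=V-W\ge(1-\theta)^2V$. Multiplying $\ell\le B$ by $\ell\le n\Lambda V/B$ gives $\ell\le\sqrt{n\Lambda V}$. Therefore
\[
\ell=\theta\ell+(1-\theta)\ell\le\Lambda+(1-\theta)\sqrt{n\Lambda V}\le\Lambda+\sqrt{n\Lambda E}.
\]
\qed
\end{proof}

It remains to add up the losses. Let $\bar\Lambda=\sum_i\Lambda_i$ and $\bar E=\sum_iE_i$. Lemma~\ref{lem:loss} and two uses of Cauchy--Schwarz give
\[
\OPT-\LW\le\bar\Lambda+\sqrt{n\bar\Lambda\bar E}
=\frac{\bar\Lambda+\bar E}{2}+\frac{(\bar\Lambda-\bar E)+\sqrt n\cdot2\sqrt{\bar\Lambda\bar E}}{2}
\le\frac{1+\sqrt{n+1}}{2}\,(\bar\Lambda+\bar E).
\]
By Lemma~\ref{lem:split}, $\bar\Lambda+\bar E\le\LW$.\qed
\end{proof}

\subsection{Existence of equilibria}

We use the social equilibrium theorem of Debreu~\cite{Debreu} in the following standard form. Suppose that each player has a nonempty compact convex strategy set in Euclidean space, and a continuous payoff that is concave in its own strategy. Suppose that its feasible set is nonempty, compact and convex, and is upper and lower hemicontinuous in the strategies of the others. Then there is a profile at which every player's strategy is optimal in its feasible set.

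\begin{theorem}\label{thm:exist}
Suppose that a query on which all bids are zero goes to a bidder with the highest value for it. Then the proportional FPA has an equilibrium on every instance.
\end{theorem}
\begin{proof}
Bidders who value nothing bid zero, and we ignore them. Deleting a bid on a worthless query preserves value and feasibility. So we may restrict bidder $i$ to the compact convex set
\[
K_i=\Big\{b_i\ge0:\ \sum_jb_{i,j}\le B_i,\ \text{ and }b_{i,j}=0\text{ whenever }v_{i,j}=0\Big\}.
\]
Fix $\eps\in(0,1)$ such that $b_i^\circ=\eps v_i$ lies in $K_i$ for all $i$. Against any opposing bids, $b_i^\circ$ has positive surplus $V_i-S_i$.

Add an outside bid $\delta>0$ to every query. For $o>0$, the functions $b/(b+o)$ and $b(v-b)/(b+o)$ are concave in $b\ge0$. Hence value and surplus are continuous, and concave in a bidder's own bids. The feasible sets are therefore convex and have closed graph. They are lower hemicontinuous, because mixing feasible bids with $b_i^\circ$ makes the surplus positive. Debreu's theorem gives an equilibrium $b^\delta$. Take a sequence $\delta\to0$ along which $b^\delta$ converges to some $b$.

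Suppose that two bidders value query $j$. At $b^\delta$, one of them, say $i$, has share at most $1/2$. Lemma~\ref{lem:marg}, with $x$ the indicator of $j$, gives
\[
\frac{v_{i,j}}2\le\max\Big\{1,\frac{\sum_{j'}v_{i,j'}}{B_i}\Big\}\Big(\delta+\sum_kb^\delta_{k,j}\Big).
\]
So the total bid on $j$ is positive at $b$. On every query with positive total bid at $b$, the shares converge. Any other query is valued by at most one bidder, who receives it for free at $b$. Consequently $S_i(b)=\lim S_i(b^\delta)$ and $V_i(b)\ge\limsup V_i(b^\delta)$, and $b$ is feasible.

Suppose that bidder $i$ has a feasible improvement $b_i'\in K_i$ against $b$. Its value and surplus remain concave without the outside bid, since on a query with no opposing bids its share is $1$ for positive bids and at most $1$ at zero. So for small $\lambda>0$, the bids $b_i''=(1-\lambda)b_i'+\lambda b_i^\circ$ have value above $V_i(b)$ and positive surplus. They are positive on every query that $i$ values. Hence their value and surplus in the perturbed game, against $b^\delta$, converge to those against $b$. For small $\delta$ they are a feasible improvement on $b_i^\delta$, a contradiction.\qed
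\end{proof}

\subsection{Larger exponents}

When $\rho<\sqrt n$, it pays to favor high bids. For $\rho=\sqrt{n/\alpha}\ge1$, the lower bound of Theorem~\ref{thm:randlb} equals $\sqrt{\alpha n}/(\alpha+1)$. We show that the exponent $\alpha$ attains it asymptotically.

\begin{theorem}\label{thm:quasi}
Let $1<\alpha\le n$, $\rho=\sqrt{n/\alpha}$ and $\gamma=\sqrt{\alpha n}/(\alpha+1)$. On $\rho$-bounded instances, the quasi-proportional FPA with exponent $\alpha$ has PoA at most $\gamma+\eta$, where
\[
\eta=3+2n\gamma^{-\alpha}+2\gamma(4/\rho)^{1/\alpha}.
\]
For fixed $\alpha$, we have $\eta=o(\sqrt n)$.
\end{theorem}
\begin{proof}
The last claim holds because $\eta=O(1+n^{1-\alpha/2}+n^{1/2-1/(2\alpha)})$. By Lemma~\ref{lem:split}, it suffices to prove that every bidder satisfies
\begin{equation}\label{eq:quasi}
\OPT(i)\le\gamma(\Lambda_i+E_i)+\eta\,\LW(i).
\end{equation}
This is clear if $V_i\ge B_i$. Otherwise, drop the index $i$ and write $x_j=\pi^*_{i,j}$. Note that $\gamma=\alpha\rho/(\alpha+1)$, and that a bid $z>0$ on query $j$ gets a share of at least $z^\alpha/(z^\alpha+nL_j^\alpha)$.

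We divide the queries with $v_j>\gamma L_j$ into
\[
J_0=\{j:\ \gamma L_j<v_j\le B\}\qquad\text{and}\qquad J_1=\{j:\ v_j>\max\{\gamma L_j,B\}\}.
\]
Then
\begin{equation}\label{eq:three}
\OPT(i)\le\gamma\Lambda+\sum_{j\in J_0}x_jv_j+\sum_{j\in J_1}x_j(v_j-\gamma L_j).
\end{equation}

\begin{lemma}\label{lem:J0}
We have $\sum_{j\in J_0}x_jv_j\le2(1+n\gamma^{-\alpha})V$.
\end{lemma}
\begin{proof}
The left side is at most $M=\min\{B,\sum_{j\in J_0}v_j\}$. Every query in $J_0$ has value at most $B$, so some $T\subseteq J_0$ has total value between $M/2$ and $B$. Bidding $v_j$ on each $j\in T$ and zero elsewhere is feasible. It gets a share of at least $1/(1+n\gamma^{-\alpha})$ of each $j\in T$.\qed
\end{proof}

\begin{lemma}\label{lem:J1}
If $J_1\ne\emptyset$, then $\sum_{j\in J_1}x_j(v_j-\gamma L_j)\le(\gamma+1)V$ and $B\le4\alpha\rho V$.
\end{lemma}
\begin{proof}
Choose $j\in J_1$ to minimize $L_j/v_j$. Since $\sum_kx_kv_k\le B$, the sum in the statement is at most $B(1-\gamma L_j/v_j)$. Bidding $B$ on $j$ alone is feasible, as $B<v_j$. In particular $L_j>0$, for otherwise $V\ge v_j>B$. Put
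\[
y=\frac B{L_j},\qquad u=\frac{v_j}{\rho L_j},\qquad\omega=\frac{y^\alpha}{y^\alpha+n}.
\]
We have $u>\alpha/(\alpha+1)$ because $j\in J_1$, and $u\le y$ because the instance is $\rho$-bounded.

The deviation shows that $V\ge\omega v_j\ge\omega B$. Using $\omega=(1-\omega)y^\alpha/n$, $v_j=\rho uB/y$ and $\gamma\rho/n=1/(\alpha+1)$, it also shows that
\begin{equation}\label{eq:dev}
\gamma V\ge\gamma\omega v_j=(1-\omega)B\,\frac{u\,y^{\alpha-1}}{\alpha+1}\ge(1-\omega)B\,\frac{u^\alpha}{\alpha+1}.
\end{equation}
By AM--GM, $u^{\alpha+1}+\alpha\ge(\alpha+1)u$, which rearranges to $u^\alpha/(\alpha+1)\ge1-\gamma L_j/v_j$. Hence
\[
B(1-\gamma L_j/v_j)\le\gamma V+\omega B\le(\gamma+1)V.
\]
Finally, $u^\alpha\ge(\alpha/(\alpha+1))^\alpha\ge1/e$, so~\eqref{eq:dev} gives $(1-\omega)B\le e\alpha\rho V$. Adding $\omega B\le V$ and using $\alpha\rho\ge1$ yields $B\le4\alpha\rho V$.\qed
\end{proof}

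If $J_1=\emptyset$, then~\eqref{eq:quasi} follows from~\eqref{eq:three}, Lemma~\ref{lem:J0} and $E\ge0$.

If $J_1\ne\emptyset$, the bidder's budget is too small to contribute much to the price levels. Indeed, Lemma~\ref{lem:J1} gives $B/n\le4V/\rho$, and $L_j\pi_j=(\pi_jb_j)^{1-1/\alpha}(b_j/n)^{1/\alpha}$ for every $j$. By H\"older's inequality,
\[
W\le2\sum_jL_j\pi_j\le2S^{1-1/\alpha}(B/n)^{1/\alpha}\le2(4/\rho)^{1/\alpha}V.
\]
Thus $\gamma V=\gamma E+\gamma W\le\gamma E+2\gamma(4/\rho)^{1/\alpha}V$. Substituting this and the two lemmas into~\eqref{eq:three} proves~\eqref{eq:quasi}.\qed
\end{proof}

\begin{corollary}\label{cor:all}
With ex post budgets, the optimal PoA of an admissible auction for $n$ bidders on $\rho$-bounded instances is $(1+o(1))\,\tau n/(n+\tau^2)$ as $\tau\to\infty$.
\end{corollary}
\begin{proof}
The lower bound is Theorem~\ref{thm:randlb}. For the upper bound, it suffices to consider sequences of pairs $(n,\rho)$ along which $\tau\to\infty$ and $\tau/\sqrt n\to c\in[0,1]$.

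If $c=0$, then eventually $\tau=\sigma$, and FPA has PoA at most $1+\tau$. If $c=1$, use Theorem~\ref{thm:prop}. If $0<c<1$, fix $c'\in(c,1)$. Eventually $\rho\le c'\sqrt n$, so Theorem~\ref{thm:quasi} with $\alpha=1/c'^2$ gives a PoA of at most $(c'/(1+c'^2)+o(1))\sqrt n$. Now let $c'$ decrease to $c$.\qed
\end{proof}

\section{Discussion}

On unrestricted instances, the two kinds of budget lead to very different answers. Randomization lowers the PoA from $n$ to a constant with ex ante budgets~\cite{LMZ}, but only to $\sqrt n/2+O(1)$ with ex post budgets. The ratio $\rho$ of values to budgets determines how much randomization is useful. FPA is asymptotically optimal while $\rho=o(\sqrt n)$, the proportional auction is asymptotically optimal once $\rho\ge\sqrt n$, and the exponent $n/\rho^2$ covers the range in between.

Some questions remain. For randomized auctions we have not determined the additive constant in $\sqrt n/2+O(1)$, nor the lower-order terms in Corollary~\ref{cor:all}. We have proved that equilibria always exist only for the proportional auction. As in~\cite{LMZ}, our bounds for FPA and for exponents $\alpha>1$ concern the equilibria that do exist. It would be interesting to attain the optimal PoA for $\rho<\sqrt n$ with an auction that always has an equilibrium and does not need to know $\rho$.

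\end{document}
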